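# Generalized Karcher equations beyond operator monotonicity: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen constructed non-monotone multivariate means of positive definite matrices by a method confined to finite dimension. We determine exactly which of his generating functions define a mean on every unital C\*-algebra. The criterion is a condition on an explicit kernel. It holds for all the functions in Hansen's main theorem, which therefore extends to infinite dimension. When it fails, uniqueness fails in $B(\ell^2)$ and existence fails in some C\*-algebra. In particular, the power mean equation of order $p$ is always uniquely solvable in $B(\ell^2)$ if and only if $|p|\le2$. We also disprove Hansen's conjecture that his hyper-means are convex: in three or more variables, only the arithmetic mean is.

## 1. Introduction

A *generator* is a real analytic, strictly increasing function $h:(0,\infty)\to\mathbb R$ with $h(1)=0$. Let $w_1,\dots,w_k$ be positive weights with sum $1$, and let $A_1,\dots,A_k$ be positive invertible elements of a unital C\*-algebra $\mathfrak A$. The generalized Karcher equation is

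$$\sum_{i=1}^k w_i\,h\big(X^{-1/2}A_iX^{-1/2}\big)=0. \tag{E}$$

A *solution* always means a positive invertible solution $X\in\mathfrak A$. The function $g$ of Hansen [4] is our $-h$.

### Previous results

For operators on an arbitrary Hilbert space, (E) is known to have a unique solution in the following cases.

* $h=\log$, and $h(t)=(t^p-1)/p$ with $0<|p|\le1$ (Lim–Pálfia [11], Lawson–Lim [8]).
* $h(t)=(t^p-1)/p$ with $1<|p|<2$ (Seo [13]).
* $h$ operator monotone (Pálfia [12]). Léka and Pálfia [9, 10] develop this case further, for integrable probability measures, using flows that contract the Thompson metric.

Hansen [4] treats general generators, but only for matrices. His main theorem [4, Theorem 4.1] assumes that $h$ is operator concave or operator convex. It states that the mean is congruence invariant, and that it lies below $\sum w_iA_i$ in the first case and above it in the second. The first case is contained in Pálfia's theory. Hansen calls the means in the second case *hyper-means*, and conjectures that they are convex.

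To my knowledge, no necessary condition on $h$ was known in infinite dimension, and neither general hyper-means nor the exponents $|p|\ge2$ had been treated there.

### New results

For $c\in\mathbb R$ and $s,t>0$ put

$$K_c(s,t)=\frac{s+t}{2}\cdot\frac{h(s)-h(t)}{s-t}+c\,\frac{h(s)+h(t)}2,$$

where the divided difference is $h'(t)$ if $s=t$.

**Definition.** A generator is *$c$-admissible* if for all distinct $t_1,\dots,t_n>0$ there are vectors $R_i,S_i$ in a Euclidean space such that

$$K_c(t_i,t_j)=|R_i-R_j|^2+|S_i+S_j|^2\qquad(1\le i,j\le n). \tag{1}$$

It is *admissible* if it is $c$-admissible for some $c$.

**Theorem 1.** For a generator $h$ the following are equivalent. Statements (b)–(e) refer to all $k$, all weights and all data.

* (a) $h$ is admissible.
* (b) In every unital C\*-algebra, (E) has exactly one solution.
* (c) In $B(\ell^2)$, (E) has at most one solution.
* (d) In every unital C\*-algebra, (E) has at least one solution.
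* (e) For fixed weights and $0<m<M$, the matrix solution is norm continuous on $\{mI\le A_i\le MI\}$, with a modulus of continuity independent of the size of the matrices.

If $h$ is not admissible, then (c), (d) and (e) already fail for equal weights, and some tuple in $B(\ell^2)$ has a continuum of solutions.

**Theorem 2.**

1. Let $f_0$ be operator monotone, and let $f_1,f_2$ be nondecreasing and operator convex on $(0,\infty)$. Every generator of the form $h(t)=f_0(t)+f_1(t)-f_2(1/t)$ is admissible.
2. Every admissible generator satisfies $|h(t)|\le C(t^2+t^{-2})$ for some $C$. The generator $(t^p-1)/p$, $p\ne0$, is admissible if and only if $|p|\le2$.
3. For every generator, the set of solutions is congruence invariant. All solutions, for all data, satisfy $X\ge\sum w_iA_i$ if and only if $h(t)\ge h'(1)(t-1)$ for all $t>0$. The same holds with both inequalities reversed.

Thus Hansen's main theorem holds in every unital C\*-algebra, and its operator convexity hypotheses are replaced by necessary and sufficient conditions.

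**Theorem 3.**

1. Let $h$ be an operator convex generator that is not affine. For every $k\ge3$ and all positive weights, the hyper-mean is not jointly convex on real $4\times4$ matrices.
2. If $h$ is any generator whose equally weighted matrix means are jointly convex for all $k$ and all sizes, then $h$ is affine.
3. For $h(t)=t^p-1$ with $p>1$, the equally weighted mean of two matrices is not convex for all sizes.

Part 3 corrects the convexity assertion in [4, Example 5.2].

**Sources of ideas.** Kernels of the form (1) appear in Knudby's work [7] on semigroups of contractive Schur multipliers. Testing a derivative against norming states is the classical idea of accretivity; for flows on cones see [3, 9]. Continuation arguments were recently applied to the Wasserstein mean in [6]. The fourth-order test in Section 6 is suggested by the theory of convex noncommutative functions [5]. No result of these papers is used in the proofs.

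## 2. Preliminaries

**Congruence.** If $C$ is invertible, then $U=X^{1/2}C(C^*XC)^{-1/2}$ is unitary and

$$(C^*XC)^{-1/2}C^*AC\,(C^*XC)^{-1/2}=U^*X^{-1/2}AX^{-1/2}U. \tag{2}$$

Hence $X$ solves (E) for $(A_i)$ if and only if $C^*XC$ solves it for $(C^*A_iC)$. In particular, any given solution can be moved to $I$.

**Inversion.** Put $h^\vee(t)=-h(1/t)$. Then $X$ solves (E) for $h$ and $(A_i)$ if and only if $X^{-1}$ solves it for $h^\vee$ and $(A_i^{-1})$. The kernel $K_{-c}(s,t)$ of $h^\vee$ equals the kernel $K_c(1/s,1/t)$ of $h$. So $h$ is $c$-admissible if and only if $h^\vee$ is $(-c)$-admissible.

**The derivative.** By the holomorphic functional calculus, $B\mapsto h(B)$ is real analytic on positive invertible elements. For $V=V^*$ put

$$L_B(V)=\frac{d}{ds}\Big|_{s=0}h\big(e^{sV/2}Be^{sV/2}\big).$$

This is linear in $V$ and norm continuous in $B$. If $B=\sum t_iE_i$ is a finite spectral decomposition, the Daleckii–Krein formula gives

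$$L_B(V)=\sum_{i,j}K_0(t_i,t_j)\,E_iVE_j. \tag{3}$$

Note that $K_0\ge0$, and that $K_0(s,t)>0$ for $s\ne t$.

The next lemma is essentially due to Hansen [4].

**Lemma 4.** For matrices, (E) has exactly one solution for every generator.

*Proof.* The function $f(t)=\int_1^t h(u)\,du/u$ is nonnegative and tends to $\infty$ at $0$ and at $\infty$. So $F(X)=\sum w_i\operatorname{tr}f(X^{-1/2}A_iX^{-1/2})$ has compact sublevel sets and attains its minimum.

For $V=V^*\ne0$ let $\Psi(s)=F(e^{-sV})$ and $B_i(s)=e^{sV/2}A_ie^{sV/2}$. By (3),

$$\Psi'(s)=\sum_i w_i\operatorname{tr}Vh(B_i(s)),\qquad \Psi''(s)=\sum_i w_i\operatorname{tr}VL_{B_i(s)}(V)\ge0.$$

Moving a minimizer to $I$ by (2), we see from the first formula that it solves (E). The function $\Psi$ is convex, analytic and nonconstant, so it has at most one critical point. Therefore $I$ and $e^{-V}$ cannot both be solutions. ∎

**Proof of Theorem 2(3).** Congruence invariance follows from (2). If $h(t)\ge h'(1)(t-1)$ for all $t$, then $h'(1)>0$, and (E) gives

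$$0\ge h'(1)\Big(\sum w_iX^{-1/2}A_iX^{-1/2}-I\Big).$$

Thus $X\ge\sum w_iA_i$.

Conversely, let $0<a<1<b$ and choose $w$ with $wh(a)+(1-w)h(b)=0$. The mean of the scalars $a,b$ is then $1$. The inequality $1\ge wa+(1-w)b$ says that

$$\frac{h(a)}{a-1}\le \frac{h(b)}{b-1}.$$

Letting $a\to1$ or $b\to1$ gives the tangent inequality. The reversed case is identical. ∎

## 3. Admissible generators

A *triple* $(B,V,\xi)$ consists of a positive invertible operator $B$ on a Hilbert space, a self-adjoint contraction $V$, and a unit vector $\xi$ with $V\xi=\xi$. To a triple we attach the numbers

$$\alpha=\langle h(B)\xi,\xi\rangle,\qquad \beta=\langle L_B(V)\xi,\xi\rangle .$$

**Lemma 5.**

1. $h$ is $c$-admissible if and only if $\beta+c\alpha\ge0$ for all finite-dimensional triples. The inequality then holds for all triples.
2. If $h$ is not admissible, some finite-dimensional triple has $\alpha=0$ and $\beta<0$.

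*Proof.* (1) Let $\mathcal K_n$ be the set of matrices $G_{ij}=|R_i-R_j|^2+|S_i+S_j|^2$. It is the convex cone generated by the matrices $((r_i-r_j)^2)$ and $((r_i+r_j)^2)$, $r\in\mathbb R^n$. It is closed: the vectors can be taken in $\mathbb R^n$ with $R_1=0$, and then $|R_i|^2\le G_{i1}$ and $4|S_i|^2=G_{ii}$.

For a real symmetric matrix $Z$ put $d_i=\sum_jZ_{ij}$ and $D=\operatorname{diag}(d_i)$. Since $\sum Z_{ij}(r_i\pm r_j)^2=2r^T(D\pm Z)r$, the dual cone is

$$\mathcal K_n^*=\{Z:\ -D\le Z\le D\}. \tag{4}$$

Given a triple with $B=\sum_{i=1}^n t_iE_i$, put $Z_{ij}=\operatorname{Re}\langle VE_j\xi,E_i\xi\rangle$. Then $d_i=\|E_i\xi\|^2$. With $\zeta=\sum r_iE_i\xi$ we have

$$r^T(D\pm Z)r=\|\zeta\|^2\pm\langle V\zeta,\zeta\rangle\ge0.$$

So $Z\in\mathcal K_n^*$, and (3) gives

$$\beta+c\alpha=\sum_{i,j}K_c(t_i,t_j)Z_{ij}.$$

Conversely, every nonzero $Z\in\mathcal K_n^*$ arises in this way, up to a positive factor. Indeed $d_i\ge0$, and the rows with $d_i=0$ vanish and may be deleted. Normalize $\sum d_i=1$ and take

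$$B=\operatorname{diag}(t_i),\qquad V=D^{-1/2}ZD^{-1/2},\qquad \xi=(\sqrt{d_i})_i.$$

The equivalence now follows from $\mathcal K_n^{**}=\mathcal K_n$. For a general triple, approximate $B$ in norm by operators with finite spectrum.

(2) The set of pairs $(\alpha,\beta)$ arising from finite-dimensional triples is convex, as one sees by taking direct sums. It contains points with $\alpha$ of either sign. Suppose that $\beta\ge0$ whenever $\alpha=0$. For two points with $\alpha_-<0<\alpha_+$, convexity gives $\beta_-/\alpha_-\le\beta_+/\alpha_+$. Choose $-c$ between the supremum of the left side and the infimum of the right side. Then $\beta+c\alpha\ge0$ throughout, so $h$ is admissible. ∎

**Lemma 6.** If $h$ is $c$-admissible, then $|c|\le1$ and there are $C,\delta>0$ with

$$\delta-Ct^{-2}\le h(t)\le Ct^2-\delta\qquad(t>0). \tag{5}$$

*Proof.* We have

$$0\le K_c(t,1)=\frac{h(t)}2\Big(\frac{t+1}{t-1}+c\Big).$$

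Taking the sign of $h(t)$ into account and letting $t\to\infty$ and $t\to0$ gives $|c|\le1$.

By (1), $\sqrt{K_c(t_i,t_j)}$ is the distance from $(R_i,S_i)$ to $(R_j,-S_j)$. The triangle inequality therefore yields

$$\sqrt{K_c(t,2)}\le\sqrt{K_c(t,1)}+\sqrt{K_c(1,1)}+\sqrt{K_c(1,2)}.$$

For $t\ge3$ we have $h(t)\ge h(3)>0$, so squaring gives $K_c(t,2)-K_c(t,1)\le C_1\sqrt{h(t)}$. On the other hand, direct calculation gives

$$K_c(t,2)-K_c(t,1)=\frac{t\,h(t)}{(t-1)(t-2)}+O(1)\qquad(t\ge3).$$

Hence $h(t)/t\le C_2\sqrt{h(t)}$, that is, $h(t)\le C_2^2t^2$ for $t\ge3$. Since also $h(t)\le h(1/2)<0$ for $t\le1/2$, the upper bound in (5) follows. The lower bound is the upper bound for $h^\vee$. ∎

**Proof of Theorem 2(1) and (2).** We use standard facts from [1, Chapter V]. An operator monotone function on $(0,\infty)$ has the form

$$a+bt+\int_{[0,\infty)}\Big(\frac{\lambda}{1+\lambda^2}-\frac1{t+\lambda}\Big)d\nu(\lambda),\qquad b\ge0,\ \nu\ge0.$$

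A nondecreasing operator convex function $f$ extends continuously to $0$, and $(f(t)-f(0))/t$ is nonnegative and operator monotone. Consequently

$$f(t)=f(0)+at+bt^2+\int_{(0,\infty)}\frac{t^2}{t+\lambda}\,d\nu(\lambda), \tag{6}$$

with $a,b\ge0$, $\nu\ge0$ and $\int(1+\lambda)^{-1}d\nu<\infty$.

The kernel $K_0$ depends linearly on the function and vanishes for constants, and $\mathcal K_n$ is a closed convex cone. It therefore suffices to treat the four functions in the table. For each of them,

$$K_0(s,t)=\tfrac12\big(u(s)+u(t)\big)\pm q(s)q(t),\qquad q^2\le u.$$

| function | $u(t)$ | $q(t)$ | sign |
|---|---|---|---|
| $t$ | $t$ | $0$ | $+$ |
| $t^2$ | $t^2$ | $t$ | $+$ |
| $t^2/(t+\lambda)$ | $t^2/(t+\lambda)$ | $\sqrt\lambda\,t/(t+\lambda)$ | $+$ |
| $-1/(t+\lambda)$ | $1/(t+\lambda)$ | $\sqrt\lambda/(t+\lambda)$ | $-$ |

Put $r_i=q(t_i)$. Pairing such a kernel with a matrix $Z$ from (4) gives

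$$\sum d_iu(t_i)\pm r^TZr\ge r^T(D\pm Z)r\ge0.$$

So the kernels of $f_0,f_1,f_2$ have the form (1) with $c=0$. By inversion, so does the kernel of $-f_2(1/t)$. This proves (1).

The growth bound in (2) follows from (5), and it excludes $|p|>2$. The function $t^p$ is operator monotone for $0<p\le1$ and operator convex for $1\le p\le2$. Hence (1) and inversion cover $0<|p|\le2$. ∎

## 4. Admissibility implies (b) and (e)

Let $h$ be $c$-admissible. Statements (b) and (e) are invariant under inversion, so by Lemma 6 we may assume $-1\le c\le0$. Define generators

$$h_\tau(t)=(1-\tau)h(t)+\tau(t-1),\qquad0\le\tau\le1.$$

For the generator $t-1$, every triple has $\beta+c\alpha=(1+c)\langle B\xi,\xi\rangle-c$. So for $h_\tau$ every triple satisfies

$$\beta+c\alpha\ge\tau\min\{1,\langle B\xi,\xi\rangle\}. \tag{7}$$

Thus each $h_\tau$ is $c$-admissible. Constants for which (5) holds for both $h_0$ and $h_1$ work for all $h_\tau$.

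If $x$ is in the spectrum of a self-adjoint $X\in\mathfrak A$, there is a unital representation of $\mathfrak A$ with a unit vector $\xi$ such that $X\xi=x\xi$. To obtain it, extend the corresponding character of $C^*(I,X)$ to a state and apply the GNS construction. We suppress the representation from the notation.

Suppose now that $mI\le A_i\le MI$, that $x_-I\le X\le x_+I$ with $x_->0$, and that $X\xi=x\xi$. Put $B_i=X^{-1/2}A_iX^{-1/2}$. The *measure of $(X,\xi)$* is the probability measure $\mu$ defined by

$$\int\varphi\,d\mu=\sum w_i\langle\varphi(B_i)\xi,\xi\rangle.$$

From $B_i\xi=x^{-1/2}X^{-1/2}A_i\xi$ and the analogous formula for $B_i^{-1}\xi$ we get

$$\int t\,d\mu\le\frac Mx,\quad \int t^2d\mu\le\frac{M^2}{xx_-},\quad \int t^{-1}d\mu\le\frac xm,\quad \int t^{-2}d\mu\le\frac{xx_+}{m^2}. \tag{8}$$

**Lemma 7.** Let $f$ be a generator satisfying (5). Let $\mu_n,\nu_n$ be compactly supported probability measures on $(0,\infty)$ such that

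$$\int t^{-1}d\mu_n\to0,\qquad \int t\,d\nu_n\to0,\qquad \sup_n\Big(\int t^{-2}d\mu_n+\int t^2d\nu_n\Big)<\infty.$$

Then for all large $n$, either $\int f\,d\mu_n>0$ or $\int f\,d\nu_n<0$.

*Proof.* The mass of $\mu_n$ escapes to $\infty$, and that of $\nu_n$ escapes to $0$. By (5), the negative part of $f$ has bounded $\mu_n$-integrals, and the positive part has bounded $\nu_n$-integrals.

If $f(\infty)=\infty$, it follows that $\int f\,d\mu_n\to\infty$. If $f(0+)=-\infty$, it follows that $\int f\,d\nu_n\to-\infty$. Otherwise $f$ is bounded, and $\int f\,d\mu_n\to f(\infty)>0$. ∎

**Lemma 8 (uniqueness).** For each $h_\tau$, equation (E) has at most one solution in any unital C\*-algebra.

*Proof.* Suppose there are two. By congruence we may take them to be $I$ and $e^{-s_0V}$, where $s_0\in\mathbb R\setminus\{0\}$, $V=V^*$, $\|V\|=1$, and $1$ is in the spectrum of $V$. Choose a representation and a unit vector with $V\xi=\xi$, and put

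$$\psi(s)=\sum_iw_i\big\langle h_\tau(e^{sV/2}A_ie^{sV/2})\xi,\xi\big\rangle .$$

By (7), $\psi'+c\psi\ge0$, so $e^{cs}\psi(s)$ is nondecreasing. It vanishes at $0$ and at $s_0$, hence between them. Since $\psi$ is real analytic, it vanishes on all of $\mathbb R$.

Let $\mu_n$ and $\nu_n$ be the measures of $(e^{-nV},\xi)$ and $(e^{nV},\xi)$. By (8) with $x_\pm=e^{\pm n}$, they satisfy the hypotheses of Lemma 7. But $\int h_\tau\,d\mu_n=\psi(n)=0$ and $\int h_\tau\,d\nu_n=\psi(-n)=0$, a contradiction. ∎

**Lemma 9 (a priori bound).** There is $\Lambda=\Lambda(h,m,M)$ such that every solution of (E), for any $h_\tau$ and any data $mI\le A_i\le MI$, satisfies $\Lambda^{-1}I\le X\le\Lambda I$.

*Proof.* Let $x_-$ and $x_+$ be the minimum and maximum of the spectrum of $X$. Let $\mu$ and $\nu$ be the measures obtained from eigenvectors for $x_-$ and $x_+$ respectively. Then $\int h_\tau\,d\mu=\int h_\tau\,d\nu=0$, and (5) and (8) give

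$$\delta m^2/C\le x_-x_+\le CM^2/\delta .$$

If the lemma were false, there would therefore be a sequence of solutions with $x_-\to0$ and $x_+\to\infty$. By (8), their measures $\mu_n,\nu_n$ satisfy the hypotheses of Lemma 7. For large $n$,

$$\int(t-1)\,d\mu_n>0>\int(t-1)\,d\nu_n.$$

Since $h_{\tau_n}$ has integral zero for both measures, we get $\tau_n<1$ and $\int h\,d\mu_n\le0\le\int h\,d\nu_n$. This contradicts Lemma 7. ∎

**Lemma 10 (stability).** Fix the weights, $0<m<M$ and $\varepsilon>0$. There is $\eta>0$ such that the following holds in every unital C\*-algebra. Suppose that $X$ solves (E) for $h_\tau$ and $(A_i)$, that $X'$ solves it for $h_{\tau'}$ and $(A_i')$, and that all data lie between $mI$ and $MI$. If $|\tau-\tau'|+\max_i\|A_i-A_i'\|<\eta$, then $\|X-X'\|<\varepsilon$.

*Proof.* Otherwise take counterexamples in algebras $\mathfrak A_n$ for $\eta=1/n$. After passing to a subsequence, $\tau_n$ and $\tau_n'$ converge to a common limit $\tau$.

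Consider the C\*-algebra $\prod\mathfrak A_n/\bigoplus\mathfrak A_n$ of bounded sequences modulo null sequences. The two sequences of data define the same tuple there. By Lemma 9, $(X_n)$ and $(X_n')$ define positive invertible elements, and their distance is at least $\varepsilon$.

Functional calculus commutes with the quotient map, and $h_{\tau_n},h_{\tau_n'}\to h_\tau$ locally uniformly. So both elements solve (E) for $h_\tau$. This contradicts Lemma 8. ∎

The case $\tau=\tau'=0$ gives (e).

**Existence.** Fix data in $\mathfrak A$. Let $\mathcal T$ be the set of $\tau\in[0,1]$ for which (E) with generator $h_\tau$ has a solution. The arithmetic mean shows that $1\in\mathcal T$.

The set $\mathcal T$ is closed. Indeed, if $\tau_n\in\mathcal T$ converges, the corresponding solutions form a Cauchy sequence by Lemma 10. Their limit is invertible by Lemma 9 and solves the limiting equation.

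Next let $0<\tau\in\mathcal T$. By congruence assume that the solution is $I$, and choose $m>0$ with $A_i\ge mI$ for all $i$. Let $\mathcal L$ be the derivative at $0$ of the map

$$V\mapsto\sum_iw_ih_\tau(e^{V/2}A_ie^{V/2})$$

on the self-adjoint part of $\mathfrak A$.

Take $V=V^*$ with $\|V\|=1$. After replacing $V$ by $-V$ if necessary, we have $V\xi=\xi$ for a unit vector in some representation. Let $\alpha_i,\beta_i$ be the numbers attached to $(A_i,V,\xi)$ for the generator $h_\tau$. Since $I$ is a solution, $\sum w_i\alpha_i=0$. Thus (7) gives

$$\langle\mathcal L(V)\xi,\xi\rangle=\sum_iw_i(\beta_i+c\alpha_i)\ge\eta:=\tau\min\{1,m\}>0.$$

It follows that $\|(\mathcal L+\lambda)V\|\ge\eta\|V\|$ for all $\lambda\ge0$ and all self-adjoint $V$.

The operator $\mathcal L+\lambda$ is invertible for large $\lambda$. Whenever it is invertible and $\lambda\ge0$, its inverse has norm at most $1/\eta$, so invertibility persists when $\lambda$ changes by less than $\eta$. Hence $\mathcal L$ is invertible. By the implicit function theorem, $\mathcal T$ contains a neighbourhood of $\tau$ in $[0,1]$.

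By connectedness $\mathcal T\supset(0,1]$, and by closedness $0\in\mathcal T$. Together with Lemma 8 this proves (b). ∎

## 5. Counterexamples for every non-admissible generator

Clearly (b) implies (c) and (d). To finish the proof of Theorem 1, we assume that $h$ is not admissible and show that (c), (d) and (e) fail. The idea is to place copies of one triple with $\beta<0$ along a rapidly branching tree, and to solve (E) one vertex at a time.

### Step 1. Choice of constants

By Lemma 5 there is a triple $(B,V,\xi)$ on some $\mathbb C^{d+1}$ with $\alpha=0$ and $\beta<0$. Choose an orthonormal basis $e_0=\xi,e_1,\dots,e_d$ in which $V=\operatorname{diag}(1,\epsilon_1,\dots,\epsilon_d)$. Since $\beta$ is affine in each $\epsilon_j\in[-1,1]$, we may assume $\epsilon_j=\pm1$. Put

$$V_\sigma=\operatorname{diag}(1,\sigma\epsilon_1,\dots,\sigma\epsilon_d),\qquad b(\sigma)=\langle L_B(V_\sigma)\xi,\xi\rangle .$$

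Then $b$ is affine and $b(1)<0$. The vector $\xi$ is not an eigenvector of $B$, since $B\xi=t\xi$ would give $\beta=K_0(t,t)\ge0$. So $d\ge1$, and (3) gives

$$b(0)=\sum_{i,j}K_0(t_i,t_j)\|E_i\xi\|^2\|E_j\xi\|^2>0.$$

Fix $0<\sigma_0<\sigma_1<1$ with $b(\sigma_0)>0>b(\sigma_1)$. Define

$$\Gamma_j(v,\sigma)=\big\langle h(e^{vV_\sigma/2}Be^{vV_\sigma/2})e_j,e_j\big\rangle,\qquad\gamma_j=\langle h(B)e_j,e_j\rangle.$$

We have $\Gamma_0(0,\sigma)=\gamma_0=0$ and $\partial_v\Gamma_0(0,\sigma)=b(\sigma)$. So there are $\eta,v_0>0$ such that

$$\Gamma_0(v,\sigma_0)/v\ge\eta,\qquad \Gamma_0(v,\sigma_1)/v\le-\eta\qquad(0<|v|\le v_0). \tag{9}$$

The range of $h$ is an open interval containing $0$. Choose an integer $J\ge1$ and numbers $a_j>0$ with $Jh(a_j)=-\gamma_j$. In particular $a_0=1$. Next choose $C$ such that

$$|\Gamma_j(v,\sigma)-\gamma_j|\le C|v|,\qquad J|h(a_je^v)-h(a_j)|\le C|v| \tag{10}$$

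for all $j$, all $|v|\le v_0$ and all $\sigma\in[0,1]$. Finally choose an integer $N>2C/(\eta\sigma_0)$.

### Step 2. The data

Let $T$ be the rooted tree in which each vertex has $Nd$ children, divided into $N$ groups. Each group contains one child of each *type* $1,\dots,d$. The root $o$ has type $0$.

A *cell* consists of a vertex, called its *head*, and one of its groups of children. We identify $\ell^2$ of a cell with $\mathbb C^{d+1}$, sending the head to $e_0$ and the child of type $j$ to $e_j$.

Colour the cells with $N+1$ colours as follows. The cells headed by $o$ receive $N$ distinct colours. If $x$ is a child in a cell of colour $l$, the $N$ cells headed by $x$ receive the $N$ colours other than $l$. Cells of the same colour are then disjoint, and each $x\ne o$ lies in one cell of every colour.

Let $U=\operatorname{diag}(1,\omega,\dots,\omega^d)$ with $\omega=e^{2\pi i/(d+1)}$. Our tuple $(A_i)$ consists of the following $k=(d+1)(N+1+J)$ positive invertible operators on $\ell^2(T)$, with equal weights.

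* For each colour $l$ and each $r=0,\dots,d$, take the operator that acts as $U^rBU^{-r}$ on every cell of colour $l$, and as $1$ at any vertex lying in no such cell.
* Take $J(d+1)$ copies of the diagonal operator $\Delta$ whose entry at a vertex of type $j$ is $a_j$.

### Step 3. A continuum of solutions

A value $v(o)\in[0,v_0]$ and a function $\sigma:T\to[\sigma_0,\sigma_1]$ determine a function $v:T\to\mathbb R$ by

$$v(x)=\sigma(x')\,\epsilon_j\,v(x'),$$

where $x$ has type $j$ and parent $x'$. At depth $n$ we have $|v(x)|\le v_0\sigma_1^n$.

Let $Y$ be the diagonal operator with entries $e^{-v(x)}$. On a cell headed by $x$, we have $Y^{-1/2}=e^{v(x)V_{\sigma(x)}/2}$. This matrix commutes with $U$, and averaging over the conjugations by $U^r$ extracts the diagonal of a matrix. Therefore

$$\frac1{d+1}\sum_ih(Y^{-1/2}A_iY^{-1/2})$$

is diagonal, and its entry at $x$ is

$$N\,\Gamma_0(v(x),\sigma(x))+\rho(x). \tag{11}$$

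Here $\rho(o)=(1+J)h(e^{v(o)})$, while for $x$ of type $j$ with parent $x'$,

$$\rho(x)=\Gamma_j(v(x'),\sigma(x'))+Jh(a_je^{v(x)}).$$

Since $\gamma_j+Jh(a_j)=0$ and $|v(x')|\le|v(x)|/\sigma_0$, the estimates (10) give

$$|\rho(x)|\le(2C/\sigma_0)\,|v(x)|\qquad(x\in T). \tag{12}$$

If $v(o)=0$, all the entries (11) vanish. So $I$ solves (E).

Now fix any $v(o)\in(0,v_0]$ and choose $\sigma(x)$ by induction on the depth of $x$. The numbers $v(x)\ne0$ and $\rho(x)$ are determined by the choices at the ancestors of $x$. By (9), (12) and the choice of $N$, the continuous function

$$\sigma\mapsto\big(N\Gamma_0(v(x),\sigma)+\rho(x)\big)/v(x)$$

is positive at $\sigma_0$ and negative at $\sigma_1$. Let $\sigma(x)$ be one of its zeros in $[\sigma_0,\sigma_1]$.

Then all the entries (11) vanish, so $Y$ solves (E). Different values of $v(o)$ give different solutions for the same data. Thus (c) fails.

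### Step 4. Truncation

Fix the solution $Y$ with $v(o)=v_0$. Let $T_n$ be the set of vertices of depth at most $n$. Repeat Step 2 on $\ell^2(T_n)$, using only the cells contained in $T_n$. This gives matrices $A_1^{(n)},\dots,A_k^{(n)}$. Let $Y_n$ be the restriction of $Y$ to $\ell^2(T_n)$.

Formula (11) is unchanged at depths less than $n$. At a vertex $x$ of depth $n$ it becomes

$$r(x)=Nh(e^{v(x)})+\rho(x),$$

which is $O(\sigma_1^n)$ uniformly in $x$. The same calculation with $v\equiv0$ shows that $I$ solves (E) for $(A_i^{(n)})$.

At each vertex $x$ of depth $n$ and type $j$, replace the entry $a_j$ of $\Delta$ by the number $a'_x$ defined by

$$Jh(a_x'e^{v(x)})=Jh(a_je^{v(x)})-r(x).$$

Since $h$ is a homeomorphism onto an open interval, this is possible for all $n\ge n_0$, and $\max_x|a'_x-a_j|\to0$ as $n\to\infty$. The modified tuple $(\tilde A_i^{(n)})$ has $Y_n$ as an exact solution.

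All these data lie between fixed positive multiples of $I$, and

$$\|A_i^{(n)}-\tilde A_i^{(n)}\|\to0,\qquad\|I-Y_n\|\ge1-e^{-v_0}.$$

Thus (e) fails.

Finally, let $\mathfrak D$ be the unital C\*-algebra of bounded sequences $(P_n,\tilde P_n)_{n\ge n_0}$ of pairs of operators on $\ell^2(T_n)$ with $\|P_n-\tilde P_n\|\to0$. The sequences $(A_i^{(n)},\tilde A_i^{(n)})_n$ are positive invertible elements of $\mathfrak D$. By Lemma 4, a solution of (E) for these data would have to be $(I,Y_n)_n$. This sequence is not in $\mathfrak D$. Thus (d) fails, and Theorem 1 is proved. ∎

## 6. Hyper-means are not convex

**Proof of Theorem 3(1).** Convexity of $h$ gives $h'(1)>0$. Normalize so that

$$h(1+z)=z+\theta_2z^2+\theta_3z^3+\cdots,$$

and put $\theta_1=1$. Since $h$ is not affine, its representation (6) gives

$$\theta_2=b+\int\frac{\lambda^2\,d\nu(\lambda)}{(1+\lambda)^3}>0,\qquad \theta_2+\theta_3=b+\int\frac{\lambda^3\,d\nu(\lambda)}{(1+\lambda)^4}>0. \tag{13}$$

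Let $H_i$ be real symmetric matrices with $\sum w_iH_i=0$, and let $A_i=I+\varepsilon H_i$. Put

$$P_n=\sum_iw_iH_i^n,\qquad Q=\sum_iw_iH_iP_2H_i.$$

By the implicit function theorem, the mean $X=I+W$ is analytic in $\varepsilon$ near $0$. Put $Z_i=A_i-X=\varepsilon H_i-W$. Multiplying (E) on both sides by $X^{1/2}$ gives

$$\sum_{n\ge1}\theta_n\sum_iw_iZ_i(X^{-1}Z_i)^{n-1}=0.$$

The term $n=1$ equals $-W$. It follows first that $W=O(\varepsilon^2)$, and then that $W=\theta_2\varepsilon^2P_2+O(\varepsilon^3)$. Up to $O(\varepsilon^5)$, the inner sums for $n=2,3,4$ are therefore

$$\varepsilon^2P_2+\varepsilon^4(\theta_2^2P_2^2-\theta_2Q),\qquad \varepsilon^3P_3-\varepsilon^4\theta_2(2P_2^2+Q),\qquad \varepsilon^4P_4.$$

Hence

$$\begin{aligned}X={}&I+\varepsilon^2\theta_2P_2+\varepsilon^3\theta_3P_3\\&+\varepsilon^4\big[\theta_4P_4+(\theta_2^3-2\theta_2\theta_3)P_2^2-\theta_2(\theta_2+\theta_3)Q\big]+O(\varepsilon^5).\end{aligned}\tag{14}$$

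Since $k\ge3$, there are vectors $u_1,\dots,u_k$ spanning $\mathbb R^2$ with $\sum w_iu_i=0$. Write $u^\perp$ for the rotation of $u$ by a right angle. For real $\kappa$, define on $\mathbb R\oplus\mathbb R^2\oplus\mathbb R$

$$H_i=\begin{pmatrix}0&u_i^T&0\\ u_i&0&\kappa u_i^\perp\\0&\kappa(u_i^\perp)^T&0\end{pmatrix}.$$

For the first basis vector $e$ we have

$$H_jH_ie=\big(\langle u_j,u_i\rangle,\ 0,\ \kappa\langle u_j^\perp,u_i\rangle\big).$$

In particular $H_i^2e=|u_i|^2e$. So $\langle P_ne,e\rangle$ and $\langle P_2^2e,e\rangle$ do not depend on $\kappa$, whereas

$$\langle Qe,e\rangle=\sum_{i,j}w_iw_j\big(\langle u_j,u_i\rangle^2+\kappa^2\langle u_j^\perp,u_i\rangle^2\big).$$

Let $x(\kappa)=\langle Xe,e\rangle$. By (14),

$$\frac{x(1)+x(-1)}2-x(0)=-\varepsilon^4\,\theta_2(\theta_2+\theta_3)\sum_{i,j}w_iw_j\langle u_j^\perp,u_i\rangle^2+O(\varepsilon^5).$$

The double sum is positive because the $u_i$ span $\mathbb R^2$. By (13), the right side is negative for small $\varepsilon\ne0$. The data depend affinely on $\kappa$, so the mean is not convex. ∎

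**Proof of Theorem 3(2).** Averaging over cyclic permutations shows that the equally weighted scalar means dominate the arithmetic mean. Repeating arguments gives the same inequality for two scalars with rational weights, and continuity extends it to all weights. The proof of Theorem 2(3) then gives $h(t)\ge h'(1)(t-1)$, so $h'(1)>0$.

Let $\varphi_k(t)$ be the mean of the $k$ scalars $t,1,\dots,1$. The mean of $A,I,\dots,I$ is $\varphi_k(A)$, so $\varphi_k$ is operator convex. The number $\varphi_k(t)$ lies between $1$ and $t$, and

$$h\big(t/\varphi_k(t)\big)+(k-1)h\big(1/\varphi_k(t)\big)=0.$$

Hence $\varphi_k(t)\to1$ and $k(\varphi_k(t)-1)\to h(t)/h'(1)$. Thus $h$ is a pointwise limit of operator convex functions, and so is operator convex. By part (1) it is affine. ∎

**Proof of Theorem 3(3).** The mean of $A$ and $I$ is $\varphi(A)$, where $\varphi(t)=((1+t^p)/2)^{1/p}$. If $\varphi$ were operator convex, then by (6) it would extend holomorphically to $\mathbb C\setminus(-\infty,0]$. By analytic continuation,

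$$\frac{\varphi'(z)}{\varphi(z)}=\frac{z^{p-1}}{1+z^p}$$

as meromorphic functions there. The right side has residue $1/p\in(0,1)$ at $z=e^{i\pi/p}$. This is impossible, since the logarithmic derivative of a holomorphic function has integer residues. ∎

**Questions left open.** The number of operators in Section 5 depends on $h$, and we have not tried to minimize it. For non-admissible $h$ we do not know whether existence can fail in $B(\ell^2)$ itself. We have also not classified the convex hyper-means of two variables.

## References

Standard facts on operator monotone and operator convex functions are in [1], and those on C\*-algebras are in [2].

1. R. Bhatia, *Matrix Analysis*, Springer, 1997.
2. B. Blackadar, *Operator Algebras*, Springer, 2006.
3. S. Gaubert and Z. Qu, The contraction rate in Thompson's part metric of order-preserving flows on a cone – application to generalized Riccati equations, *J. Differential Equations* 256 (2014).
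4. F. Hansen, Convex multivariate operator means, arXiv:1806.06570, version revised August 27, 2018.
5. J. W. Helton, S. McCullough and V. Vinnikov, Noncommutative convexity arises from linear matrix inequalities, *J. Funct. Anal.* 240 (2006).
6. S. Kim, V. N. Mer and M. Pálfia, On the Wasserstein barycenter of positive definite operators, arXiv:2607.29142.
7. S. Knudby, Semigroups of Herz–Schur multipliers, *J. Funct. Anal.* 266 (2014); arXiv:1303.6780.
8. J. Lawson and Y. Lim, Karcher means and Karcher equations of positive definite operators, *Trans. Amer. Math. Soc. Ser. B* 1 (2014).
9. Z. Léka and M. Pálfia, Strong law of large numbers for generalized operator means, *Adv. Math.* 457 (2024), 109933.
10. Z. Léka and M. Pálfia, Strong law of large numbers for generalized operator means II, arXiv:2608.30554.
11. Y. Lim and M. Pálfia, Matrix power means and the Karcher mean, *J. Funct. Anal.* 262 (2012).
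12. M. Pálfia, Operator means of probability measures and generalized Karcher equations, *Adv. Math.* 289 (2016); arXiv:1601.06777.
13. Y. Seo, Operator power means due to Lawson–Lim–Pálfia for $1<t<2$, *Linear Algebra Appl.* 459 (2014).
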